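# Distance Optimization in Networks with Prescribed Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest diameter of a network with a prescribed degree sequence, up to an additive error logarithmic in the answer. The formula allows arbitrary degree heterogeneity and any number of cycles. A companion formula gives the smallest mean distance, and one network, built in randomized polynomial time, attains both. An additional, explicit error term is needed only when nearly all nodes have degree two.

**The number of links at each node of a network is often fixed by cost or by physical constraints, while the wiring is free. Random wiring works well when all nodes are alike. When they are not, it is natural to gather the best-connected nodes at the center and attach the others in layers. These two designs compete for the same links. How should the links be divided between them, and can any other architecture do appreciably better?**

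In their editorial overview of network optimization, Motter and Toroczkai [1] distinguish four classes of problems. Their example of the first class, structural optimization, is to construct a graph of minimum diameter with a given degree sequence. The overview states no theorem on this problem, and the answers we know of concern special sequences.

Among trees, the mean distance is minimized by the greedy tree, in which degrees decrease away from the root [2,3]. Networks with one cycle have also been studied [4]. For $N$ nodes of fixed degree $q+1\ge3$, random wiring gives diameter $\log_qN+O(\log\log N)$, nearly matching the Moore bound [5–7]. For fixed diameter and growing degree, that bound is now known to be asymptotically attainable [8]. For heterogeneous degrees, Cohen and Havlin [9] used the greedy tree to bound distances in scale-free networks from below, and much is known about typical, as opposed to optimal, realizations [10,11].

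The closest work on general sequences is that of Vila-Miñana and Radicchi [12]. They combine a greedy tree with random wiring to reduce the mean distance, and they assess the method numerically, without an approximation guarantee. Here we prove lower bounds for every degree sequence and construct networks that meet them.

## General Form of the Optimum

Let $d_1\ge\dots\ge d_N\ge1$, with $N\ge2$, be the degree sequence of some connected simple graph on $V=\{1,\dots,N\}$. A *realization* is a simple graph with these degrees. We write $D(G)$ for the diameter and $\langle\ell\rangle(G)$ for the mean distance between distinct nodes.

Let $n_1$ be the number of nodes of degree one, and put

$$\beta=\tfrac12\sum_i d_i-N+1,\qquad L=2\beta+n_1=2+\sum_i(d_i-2)^+,\qquad s=\frac NL .$$

Thus $\beta$ is the cyclomatic number, and $L$ counts the loose ends left when all cycles are cut open.

Set $b_i=\max(d_i-1,2)$, with $b_i=2$ for $i>N$, and define

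$$F(x)=\int_0^x b_{\lceil u\rceil}\,du .$$

This function is concave, with slope at least two. Define layer sizes and growth rates by

$$x_0=N,\qquad F(x_{j+1})=x_j,\qquad g_j=x_j/x_{j+1},$$

so that $2\le g_0\le g_1\le\cdots$. Let $J$ be the first index with $x_{J+1}\le1$. Call $j\in\{0,\dots,J\}$ *admissible* if $x_{j+1}\le\beta+1$; the index $J$ always is. Finally, put

$$\psi_j=2j+\frac{\ln x_j}{\ln g_j},\qquad \Psi=\min_{j\text{ admissible}}\psi_j,\qquad \Phi=\Psi+2s. \tag{1}$$

These terms describe a journey that climbs $j$ layers of a tree, crosses a random core with $x_j$ stubs (half-edges), and descends again. Admissibility says that there are enough cycles for such a core. The term $2s$ accounts for chains of degree-two nodes at both ends.

Throughout, $M=2^a$ is the least power of two with $M\ge\Phi+128$. Hence $a=O(\log(\Phi+2))$. Implied constants are absolute, except in Case III below.

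**Theorem.** *(i) Every connected realization $G$ satisfies*

$$D(G)\ge\Psi+2s-O(a+N/L^2),\qquad \langle\ell\rangle(G)\ge\Psi+s-O(a+N/L^{7/6}).$$

*The term $N/L^2$ can be omitted if $n_1\ge2$.*

*(ii) A randomized polynomial-time algorithm returns, with probability at least $1/2$, a connected realization $G$ with*

$$D(G)\le\Psi+2s+O(a),\qquad \langle\ell\rangle(G)\le\Psi+s+O(a).$$

At most $2L$ degrees differ from two. The minimum diameter $D^*$ therefore satisfies

$$D^*=\Phi+O(\log(\Phi+2)) \tag{2}$$

whenever at least $\sqrt N$ degrees differ from two, or at least two degrees equal one. The minimum mean distance is $\Psi+s$, with the same error, whenever at least $N^{6/7}$ degrees differ from two. For any family of sequences with $L\to\infty$ and $\Phi\to\infty$, both approximation ratios tend to one. Some extra term in (i) is unavoidable, since a cycle has $\Phi\sim N$ and diameter $\lfloor N/2\rfloor$.

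Three cases illustrate the formula.

Case I – *Equal degrees.* If all $d_i=q+1\ge3$, then $\Psi=\log_qN$ and $s\le1$. We recover the estimate of Ref. [5], with the same order of error.

Case II – *Degrees at most three.* Here $x_j=2^{-j}N$ and $\psi_j=j+\log_2N$, so

$$\Phi=2\log_2N-\log_2(\beta+1)+2N/L+O(1).$$

This interpolates between trees, cubic graphs and heavily subdivided graphs.

Case III – *A minority of better nodes.* Fix integers $2\le p<q$ and $0<\theta<1$. Let $\lceil N^\theta\rceil$ nodes have degree $q+1$ and the rest degree $p+1$. Every index is admissible. While $x_{j+1}\ge N^\theta\ln N$, we have $g_j=p+O(1/\ln N)$ and $\psi_j=j+\log_pN+O(1)$. This range ends at $j=(1-\theta)\log_pN+O(\log\log N)$. Afterwards $\psi_j\ge2j+\log_qx_j$. The right side increases with $j$, and equality holds after $O(\log\log N)$ further steps. Hence

$$D^*=\min\{\log_pN,\ \theta\log_qN+2(1-\theta)\log_pN\}+O(\log\log N).$$

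To leading order, no wiring can benefit from the better nodes until $\theta$ exceeds $(2-\ln p/\ln q)^{-1}$.

The proofs use two consequences of the definitions:

$$i\ge x_{j+1}\ \Longrightarrow\ b_i\le g_j,\qquad\qquad J-j\le\log_{g_j}x_j\quad(j\le J). \tag{3}$$

The first holds because $g_j$ is the average of a nonincreasing function on $[0,x_{j+1}]$. The second follows from $x_j=g_j\cdots g_{J-1}x_J$ and $x_J>1$. In particular $J\le\Psi$.

## Limits on Every Wiring

Fix a connected realization. Let $B(X,r)$ be the set of nodes within distance $r$ of $X$. Pairs of nodes are ordered and may be equal. We first show that few pairs are much closer than $\Psi$.

**Lemma 1.** *For every integer $h\ge0$, at most $2M^32^{-h}N^2$ pairs are at distance at most $\Psi-6h-6$.*

*Proof.* Breadth-first search from a set $X$ gives $|B(X,r+1)|\le2|X|+F(|B(X,r)|)$. Since $F$ has slope at least two, $y_r=|B(X,r)|+2|X|$ satisfies $y_{r+1}\le F(y_r)$, with $y_0=3|X|$. Put $w=2h+2$. If $|X|\le2^hx_k$ and $0\le r\le k-w$, then $y_0\le x_{k-h-2}$, and so

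$$|B(X,r)|\le x_{k-h-2-r}\le2^{-h}N. \tag{4}$$

Let $j_0$ be the least admissible index. There is a set $Z$ with $|Z|\le2^hx_{j_0}$ such that every component of $G-Z$ has at most $2^{-h}N$ nodes. If $j_0=0$, take $Z=V$. Otherwise $x_{j_0}>\beta+1$. Take a rooted spanning tree and put in $Z$ one endpoint of each of the $\beta$ other edges. Then repeatedly add to $Z$ a lowest node whose remaining subtree has more than $2^{-h}N$ nodes, and set that subtree aside. This adds at most $2^h$ nodes, and $\beta+2^h\le2^hx_{j_0}$.

For $k\ge1$ let $W_k=\{i:i<x_k\}$, which is empty for $k>J$. Call a node $u$ *typical* if

$$\operatorname{dist}(u,Z)>j_0-w\quad\text{and}\quad\operatorname{dist}(u,W_k)>k-w\ \text{ for all }k\ge1 .$$

By (4), at most $M2^{-h}N$ nodes are not typical. Also, at most $2^{-h}N^2$ pairs are joined by a path avoiding $Z$. It remains to count typical pairs $(u,v)$ joined by a shortest path that meets $Z$ and has length at most $\Psi-6h-6$.

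Let $j$ be the largest index above $j_0$ for which this path meets $W_j$, and let $z$ be a node of the path in $W_j$. If there is no such index, let $j=j_0$ and take $z$ on the path in $Z$. In either case $j$ is admissible, the path avoids $W_{j+1}$, and $z$ lies in a fixed set of size at most $2^hx_j$. The distances $t_1,t_2$ from $z$ to $u,v$ both exceed $j-w$.

A node of the path at distance $\tau$ from $u$ lies outside both $W_{\tau+w}$ and $W_{j+1}$. By (3), its value of $b$ is at most $g_{\min(\tau+w-1,j)}$. Follow the path from $z$ to $u$. There are at most $2b_z$ choices at the first step, and at most $b_i$ on leaving each later node $i$. Given $j,z,t_1$, the number of possible $u$ is therefore at most

$$2\prod_{\tau=1}^{t_1}g_{\min(\tau+w-1,j)}
=2g_j^{t_1}\prod_{k=w}^{j-1}\frac{g_k}{g_j}
\le2g_j^{t_1+w}\prod_{k=0}^{j-1}\frac{g_k}{g_j}
=\frac{2N}{x_j}\,g_j^{t_1+w-j}.$$

The same bound holds for $v$, with $t_2$ in place of $t_1$. Each triple $(j,t_1,t_2)$ thus accounts for at most

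$$2^hx_j\,\frac{4N^2}{x_j^2}\,g_j^{t_1+t_2+2w-2j}
=2^{h+2}N^2g_j^{t_1+t_2+2w-\psi_j}\le2^{-h}N^2$$

pairs, because the last exponent is at most $-2h-2$ and $g_j\ge2$. There are at most $M^3$ triples, and $M^3+2M+1\le2M^3$. ∎

Lemma 1 does not see the cost of degree-two nodes. To capture it, we find many nodes whose neighborhoods overlap little. The layer count below is a many-root version of the radius bound in Ref. [13].

**Lemma 2.** *For every integer $r\ge0$ and every $K\ge1$ there is a set $T_r\subseteq V$ with*

$$|T_r|\ge N\Bigl(1-\frac rs-\frac{2r+1}{K}\Bigr)$$

*such that every ball of radius $r$ contains at most $K$ nodes of $T_r$. We may take $T_0=V$.*

*Proof.* Start with $T_r=V$. While some ball of radius $r$ contains more than $K$ nodes of $T_r$, remove its nodes from $T_r$ and add its center to a set $X$. At the end $|X|\le N/K$.

The first breadth-first layer around $X$ has at most $2|X|+\sum_{i\in X}(d_i-2)^+$ nodes. Each later layer exceeds its predecessor by at most the sum of $(d_i-2)^+$ over that predecessor. Every layer therefore has at most $2|X|+L$ nodes, and at most $|X|+r(2|X|+L)$ nodes were removed. ∎

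*Proof of part (i).* We apply Lemma 2 for all multiples $r\le s$ of a positive integer $\sigma$, including $r=0$. Let $\rho(u)$ be the largest such $r$ with $u\in T_r$. If $(2r+1)/K\le\varepsilon$ for all these $r$, then

$$\frac1N\sum_u\rho(u)\ge\sigma\sum_{k=1}^{\lfloor s/\sigma\rfloor}\Bigl(1-\frac{k\sigma}s-\varepsilon\Bigr)\ge\frac s2-\sigma-\varepsilon s. \tag{5}$$

We bound the mean distance over all $N^2$ pairs, which is at most $\langle\ell\rangle$.

*Suppose first that $\Psi\ge66a+6$.* Put $t=\lfloor\Psi\rfloor-66a-6$. By Lemma 1 with $h=11a$, at most $2N^2/M^8$ pairs are within distance $t$. Take $\sigma=1$ and $K=M^2$. Since $s+1\le M/2$, we may take $\varepsilon=1/M$.

Call $(u,v)$ *close* if $\operatorname{dist}(u,v)\le\rho(u)+\rho(v)+t$. For a close pair there are nodes $u',v'$ within distance $t$ of each other, with $u\in B(u',\rho(u))$ and $v\in B(v',\rho(v))$. Given $u',v'$ and the two radii, there are at most $K^2$ choices of $(u,v)$. The number of close pairs is therefore at most

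$$(s+1)^2K^2\cdot\frac{2N^2}{M^8}\le\frac{N^2}{2M^2}.$$

For $r=\max(0,\lfloor s\rfloor-1)$ we have $|T_r|\ge N/M$, so some pair in $T_r\times T_r$ is not close. Hence $D>2r+t\ge\Phi-O(a)$. Moreover, $\rho(u)+\rho(v)+t\le M$ for all pairs. Averaging and using (5) gives $\langle\ell\rangle\ge s+t-5$.

*Suppose now that $\Psi<66a+6$.* Only the terms $2s$ and $s$ remain to be accounted for. For the diameter we use Theorem 2 of Ahn, Cabello, Cheong, Garijo and Moon [13]. It states that a connected metric graph with cyclomatic number $\beta$ and $n_1$ leaves has total length at most $\beta+\max(1,n_1/2)$ times its diameter, where interior points of edges count toward the diameter.

With unit edge lengths, $G$ has length at least $N-1$ and metric diameter at most $D+1$. Thus

$$D+1\ge\frac{2(N-1)}{L+(2-n_1)^+}.$$

This gives $D\ge2s-2$ if $n_1\ge2$, and $D\ge2s-4N/L^2-2$ in general.

For the mean distance, put $\delta=\max(L^{-1/6},1/s)$. It suffices to prove $\langle\ell\rangle\ge s-O(\delta s)$, and we may assume $\delta\le1/2$. Take $\sigma=\lceil\delta s\rceil\le2\delta s$, $K=s/\delta$ and $\varepsilon=3\delta$. At most $5\delta N$ nodes have $\rho=0$.

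Suppose $\rho(u),\rho(v)>0$ and $\operatorname{dist}(u,v)\le\rho(u)+\rho(v)-2\sigma$. Some node is within $\rho(u)-\sigma$ of $u$ and within $\rho(v)-\sigma$ of $v$. The ball of radius $\sigma$ around it has at least $\sigma$ nodes, each within $\rho(u)$ of $u$ and within $\rho(v)$ of $v$. Double counting bounds the number of such pairs by

$$\Bigl(\frac s\sigma\Bigr)^2\frac{NK^2}{\sigma}\le\frac{N^2}{L\delta^5}\le\delta N^2 .$$

So all but $11\delta N^2$ pairs have distance greater than $\rho(u)+\rho(v)-2\sigma$. Since $\rho\le s$, inequality (5) finishes the proof. ∎

## Wirings That Reach the Limits

The construction has three steps: build a core, grow trees from it, and complete the degrees. We treat the last step first, because it lets us ignore loops, repeated edges and unused stubs in the other two. Its moves are edge switches of the classical kind [14].

**Lemma 3.** *Let $S$ be a connected multigraph on $V$ in which each node $i$ has degree at most $d_i$. In polynomial time one can find a realization $G$ such that, for all $u,v$,*

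$$\operatorname{dist}_G(u,v)\le\max\{\operatorname{dist}_S(u,v)+4,\ 12\}.$$

*Proof.* Delete loops and repeated edges. Call a node *deficient* if its degree is below its target. Join nonadjacent deficient nodes until the deficient nodes form a clique. If none remain, we are done. Otherwise fix a deficient node $o$. All deficient nodes are within distance one of $o$.

Suppose some deficiency remains and some edge $u'v'$ has both ends at distance at least three from $o$. The total deficiency is even, so we can choose two missing stubs, at nodes $u,v$ that may coincide. Replace $u'v'$ by $uu'$ and $vv'$. The graph stays simple and no distance from $o$ increases. In particular, $u'$ and $v'$ stay within distance two of $o$ from now on. Repeat this step as long as possible.

If the deficiency reaches zero, consider any path of $S$ that uses deleted edges. The portion from its first deleted edge through its last can be replaced by a walk of length at most four via $o$. This proves the bound.

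Otherwise we stop at a graph $S'$, with degrees at most the $d_i$, in which every node is within distance three of $o$. We then start afresh from any realization, obtained by the Havel–Hakimi algorithm [14]. Fix a root and let $B_k$ be its ball of radius $k$. Depth means distance from the root, possibly infinite. Apply the following moves while possible.

(a) Suppose $B_4$ contains a cycle and some node $u'$ has depth at least seven. Choose an edge $uv$ inside $B_4$ but outside a breadth-first tree, and any edge $u'v'$. Replace them by $uu'$ and $vv'$.

(b) Suppose $B_4$ induces a tree, $u$ has depth $k\le2$, and a deeper node $v$ has larger degree. All neighbors of $v$ other than its breadth-first parent have depth at least $k+2$, so they are not adjacent to $u$. Transfer $\deg v-\deg u$ of these neighbors from $v$ to $u$.

Both moves preserve simplicity and the multiset of degrees. Neither increases any depth, and each decreases $\sum_v\min(\operatorname{depth}v,7)$. So there are at most $7N$ moves.

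At the end, if $B_4$ contains a cycle, all depths are at most six. If it does not, then $B_0,B_1,B_2$ consist of nodes of largest degree, and

$$|B_{k+1}|=2+\sum_{i\le|B_k|}(d_i-1),\qquad k=0,1,2.$$

The balls around $o$ in $S'$ obey the same recursion with $\le$ in place of $=$. The right side is nondecreasing in $|B_k|$, so $|B_3|=N$. In either case the diameter is at most 12. Relabel the nodes so that node $i$ has degree $d_i$. ∎

The core must have a small diameter and also leave stubs free for the trees. We adapt the exploration argument of Ref. [5].

**Lemma 4.** *Let $q\ge2$, and let $n$ be even with $(Mq)^{100}\le n\le q^M$. Give each of $n$ vertices $q+1$ stubs, and mark $\lfloor n/M\rfloor$ of the vertices. Pair the stubs uniformly at random, and insert a new vertex of degree two on one prescribed stub of each marked vertex. With probability at least $1/2$, the resulting multigraph $\Gamma$ has diameter at most $\log_qn+O(a)$.*

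*Proof.* Put

$$K_0=6M\ln n,\qquad t_0=\lceil\log_qK_0\rceil,\qquad K_1=\sqrt{8n(q+1)\ln n}.$$

Since $\ln n\le Mq$, we have $t_0=O(a)$, $K_1\le n^{0.52}$ and $2\log_qK_1=\log_qn+O(a)$.

Explore from an original vertex, starting with the set $A_0$ of its stubs. In stage $t$, reveal one at a time the partners of the still unpaired stubs of $A_t$. A step *fails* if it reaches an already discovered vertex, or if $t\ge t_0$ and it reaches a marked vertex. Let $A_{t+1}$ consist of the stubs left unpaired at vertices reached by the successful steps of this stage. A stage with $\varphi$ failures has

$$|A_{t+1}|\ge q(|A_t|-2\varphi).$$

Stop at the first $t\ge t_0$ with $|A_t|\ge K_1$. Abort if two failures occur before stage $t_0$, or if a stage $t\ge t_0$ has more than $4|A_t|/M$ failures.

Before stage $t_0$ there are at most $3q^{t_0}\le n^{1/20}$ steps. Each fails with conditional probability at most $3n^{-19/20}$. Two failures thus have probability at most $9n^{-9/5}$. With at most one failure, $|A_{t_0}|\ge q^{t_0}\ge K_0$.

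Each later stage that does not abort multiplies $|A_t|$ by at least $q(1-8/M)\ge15/8$. The exploration therefore takes fewer than $n^{3/5}$ steps in all, and each later step fails with conditional probability at most $2/M$. By the Chernoff bound, a given later stage aborts with probability at most $\exp(-2K_0/(3M))=n^{-4}$. So with probability at least $3/4$, none of the $n$ explorations aborts.

Because $\log_qK_1\le M$, an exploration that does not abort has at most

$$1+\frac{\ln K_1}{\ln[q(1-8/M)]}=\log_qK_1+O(1)$$

later stages. Each original edge has length at most three in $\Gamma$, and the edges of successful steps after stage $t_0$ have length one. All discovered vertices are thus within distance $R=\log_qK_1+O(a)$ of the start.

Now condition on the outcomes of two explorations that do not abort. These outcomes only specify that certain pairs of stubs are present, so the other stubs are still paired uniformly. If the explorations share a discovered vertex, their starting points are within distance $2R$. Otherwise their final sets are disjoint, unpaired and of size at least $K_1$. Revealing the partners of one set takes at least $K_1/2$ steps, so the probability that no edge joins the two sets is at most

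$$\Bigl(1-\frac{K_1}{n(q+1)}\Bigr)^{K_1/2}\le n^{-4}.$$

A union bound shows that, with probability at least $1/2$, all original vertices are within distance $2R+3$ of one another. The inserted vertices add at most two. ∎

The trees are grown greedily, as in Refs. [2,3,9].

**Lemma 5.** *Let $H$ be a connected multigraph on nodes $1,\dots,k_0$, with degrees at most the $d_i$. Suppose it has cyclomatic number $c\le\beta/M$ and $f_0\ge1$ free stubs. For $0\le j\le J$, put*

$$\tau=\Bigl\lceil\log_2^+\frac{2c+x_{j+1}}{f_0}\Bigr\rceil .$$

*The remaining nodes can be attached as trees, without exceeding their degrees, so that the distance to $H$ is at most $j+s+\tau+4$ for every node and at most $j+s/2+\tau+4$ on average.*

*Proof.* In each round, attach one new node to every free stub, taking nodes in index order. When nodes $1,\dots,k$ are present, the number of free stubs is

$$f(k)=2-2c+\sum_{i\le k}(d_i-2).$$

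The number of nodes after $t$ rounds thus obeys $k_{t+1}=\min\{N,k_t+f(k_t)\}$.

Let $n_*$ be the number of nodes of degree at least three. As long as $k_{t+1}<n_*$, the number of free stubs at least doubles in each round, and

$$k_{t+1}-2c=F(k_t)+2-4c\ge F(k_t-2c)\qquad\text{if }k_t\ge2c .$$

Unless $n_*$ has already been reached, doubling gives $k_{\tau+1}-2c\ge x_{j+1}$. Another $j+1$ rounds without reaching $n_*$ would give $k_t\ge x_0=N$, which is impossible. So $k_t\ge n_*$ after at most $\tau+j+2$ rounds.

For $n_*\le k\le N-n_1$ we have $f(k)=L-2c$. For $k\ge N-n_1$ we have $f(k)=2(\beta-c)+N-k$, which lies between $N-k$ and $L-2c$. Every further round therefore adds exactly $L-2c$ nodes, except the last, which may add fewer. Since $2c\le L/M$ and $s\le M/2$, there are at most $N/(L-2c)+1\le s+2$ such rounds. The nodes they add wait on average at most $(s+3)/2$ of these rounds. ∎

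*Proof of part (ii).* Choose an admissible $j$ with $\psi_j=\Psi$, and set

$$q=\lceil(1-1/M)g_j\rceil,\qquad \zeta=\min(x_j,\beta),\qquad n=2\Bigl\lfloor\frac{\zeta}{8M(q+1)}\Bigr\rfloor .$$

Then $2\le q\le2g_j$ and $x_{j+1}\le\zeta+1$. Also $\ln g_j/\ln q\le1+2/M$, so

$$\log_qx_j\le\log_{g_j}x_j+2\le M. \tag{6}$$

*Suppose $n<(Mq)^{100}$.* Then $x_j=g_jx_{j+1}\le(Mg_j)^{O(1)}$, and (3) gives $J-j=O(a)$. Apply Lemma 5 with index $J$ and with node 1 alone as the core, so that $c=\tau=0$. Since $2J\le\Psi+O(a)$, the resulting tree satisfies both bounds of the theorem.

*Suppose $n\ge(Mq)^{100}$.* By (6), Lemma 4 applies. It gives a multigraph $\Gamma$ with at most $2n$ vertices, each of degree at most $q+1$. We let node $i$ host up to $\lfloor d_i/(q+1)\rfloor$ vertices of $\Gamma$, and check that there is enough room.

If $q\ge3$, the nodes with $b_i<q$ contribute at most $(1-1/M)x_j$ to $F(x_{j+1})=x_j$. The other nodes have $d_i\ge q+1$ and total degree at least $x_j/M$. They provide at least $x_j/[2M(q+1)]\ge2n$ places. If $q=2$, the nodes of degree at least three have total degree at least $2\beta$. They provide at least $\beta/3\ge2n$ places.

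Fill the places in index order and identify vertices hosted by the same node. This produces a connected multigraph $H$ on an initial segment of the nodes. Identification increases no distance, so by Lemma 4 and (6),

$$D(H)\le\log_{g_j}x_j+O(a).$$

The cyclomatic number of $H$ is at most its number of edges, so $c\le n(q+1)\le\zeta/(4M)\le\beta/M$. Each inserted vertex leaves $q-1$ stubs free, so

$$f_0\ge(q-1)\lfloor n/M\rfloor\ge\frac{\zeta}{48M^2}.$$

Since $2c+x_{j+1}\le3\zeta$, Lemma 5 applies with $\tau=O(a)$. The distance between two nodes is at most $D(H)$ plus their distances to $H$. The diameter is therefore at most $\psi_j+2s+O(a)$, and the mean distance is at most $\psi_j+s+O(a)$.

In both cases, Lemma 3 turns the result into a realization at a constant additive cost. All steps take polynomial time: the $x_j$ are rational, $J\le\log_2N$, and it suffices to evaluate the $\psi_j$ to within one. The only random step is Lemma 4. Drawing several cores and keeping one of least diameter makes the failure probability exponentially small. ∎

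In summary, the structural problem singled out in Ref. [1] has a simple near-optimal architecture: a random core on the best-connected nodes, surrounded by greedy trees. Equation (1) selects the size of the core, and part (i) of the theorem shows that no other wiring does appreciably better. Two questions remain open here. One is to sharpen the bounds when nearly all degrees equal two. The other is whether the logarithmic error in (2) can be made constant. For cubic sequences this would require graphs of diameter $\log_2N+O(1)$, which to our knowledge are not known to exist.
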